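\documentclass{article}
\usepackage{apalike,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand\nat{\mathbb N}
\newcommand\Rp{\mathbb R_+}
\newcommand\upc{\mathord{\uparrow}}
\newcommand\dc{\mathord{\downarrow}}
\newcommand\uu{\mathord{\Uparrow}}
\newcommand\diff{\smallsetminus}
\newcommand\id{\mathrm{id}}
\newcommand\Val{\mathbf V}
\newcommand\Pred{\mathbb P}
\newcommand\AP{\mathtt{AP}}
\newcommand\DP{\mathtt{DP}}
\newcommand\ADP{\mathtt{ADP}}
\newcommand\Hoare{\mathcal H}
\newcommand\Smyth{\mathcal Q}
\newcommand\Plotkin{\mathcal P\ell}
\newcommand\Lform{\mathcal L}
\newcommand\Bool{\mathbb T}
\newcommand\one{\mathbf 1}

\title{Models of Mixed Choice Are\\ Retracts of Bifinite Domains}
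\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Two old questions of domain theory were answered negatively in 2026:
  an FS-domain need not be a retract of a bifinite domain (an
  RB-domain), and the probabilistic powerdomain does not preserve
  RB-domains.  We show that both answers become positive in the
  presence of non-deterministic choice.  Every FS-domain with a
  monotonic semilattice operation is an RB-domain.  Over any
  FS-domain, the Plotkin powerdomain is an RB-domain, and so are the
  powercone and prevision models of mixed non-deterministic and
  probabilistic choice, for probability, subprobability and unbounded
  valuations.  We also classify the Cartesian-closed categories of
  pointed domains that are closed under mixed choice, among those that
  contain the booleans and are closed under retracts and bilimits.
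  The proofs use monotonic rounding maps that return a finite set of
  approximations instead of a single one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In which category should one interpret a higher-order language that
can toss coins and can also leave decisions to its environment?  Over
a fixed domain of values, such \emph{mixed choice} is modeled by a
powercone, whose elements are convex sets of continuous valuations
\cite{Mislove,MM,TKP,KP}, or by a space of previsions or forks, whose
elements are functionals \cite{GL07}.  Goubault-Larrecq proved that
the two descriptions are isomorphic \cite{GL17}.  Function types
require more: a Cartesian-closed category of domains that the model of
choice does not leave.

The classical candidate is the category of \emph{RB-domains}, the
retracts of bifinite domains.  There, the identity map is approximated
by continuous maps with finite image, so every denotation is a limit
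of finite-valued ones.  Jung's \emph{FS-domains} \cite{Jung90} ask for
less: the approximating maps only have to be separated from the
identity by finite sets.  Here is what is known for each form of
choice.
\begin{enumerate}
\item \emph{Non-deterministic choice.}  Bifinite domains were
  introduced because the Plotkin powerdomain preserves them
  \cite{Plotkin76}.  It therefore preserves RB-domains.
\item \emph{Probabilistic choice.}  Jung and Tix asked whether the
  probabilistic powerdomain preserves RB-domains or FS-domains
  \cite{JT}.  Chen, Kou and Lyu showed that it does not preserve
  RB-domains, and found a Cartesian-closed category of FS-domains that
  it does preserve; see \cite{CKL} for the second result and an
  account of the first.  Xi, Shen and Zhao then showed that it
  preserves all pointed FS-domains \cite{XSZ}.  In particular the two
  classes differ; see also \cite{Abbadini}.  The difference matters
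  for function spaces.  Among FS-domains, the RB-domains are exactly
  those $X$ such that $[X\to L]$ is a Lawson-compact domain whenever
  $L$ is \cite[Theorem~5.28]{LL}.
\item \emph{Mixed choice.}  The angelic and demonic models stay within
  bounded-complete domains, and full abstraction results are known for
  them \cite{GL15,GL19}.  The hard case is the \emph{erratic} one,
  which records both what may and what must happen.  It contains the
  probabilistic powerdomain as a subposet.  One can deduce from
  \cite{XSZ} that it preserves pointed FS-domains, for probability and
  subprobability valuations.
\end{enumerate}
One would expect the erratic models to fail to be RB-domains, as
spaces of valuations do.  We prove the opposite.  Let $X$ be any
FS-domain.
\begin{itemize}
\item The Plotkin powerdomain of $X$ is an RB-domain
  (Theorem~\ref{thm:plotkin}).  So is $X$ itself, as soon as it has a
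  monotonic, associative, commutative and idempotent operation
  (Theorem~\ref{thm:semilattice}).  Previously, FS-domains were known
  to be RB-domains under hypotheses on the existence of suprema, see
  \cite{ZLG}.
\item All the powercone and prevision models of mixed choice over $X$
  are RB-domains (Theorem~\ref{thm:mixed}).  So the question of Jung
  and Tix on RB-domains has a positive answer for mixed choice.  This
  includes the powercones of unbounded valuations of \cite{TKP}.
\end{itemize}
These results allow us to classify the available categories.  Take a
Cartesian-closed full subcategory of pointed domains that contains the
flat booleans $\Bool$ and is closed under retracts and bilimits.  It
is closed under erratic mixed choice if and only if it consists of
FS-domains and contains one specific domain, the space of forks on
$\Bool^\omega$ (Theorem~\ref{thm:classif}).  None of our proofs
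depends on the results of 2026 cited above.

The idea is as follows.  On $[0,1]$, rounding down to a multiple of
$1/N$ is monotonic.  For valuations on a finite poset, there is in
general no monotonic way of choosing one nearby grid point.  There is,
however, a way of choosing a \emph{set} of nearby grid points that is
monotonic for the Egli-Milner preorder.  The same can be done in every
FS-domain.  Non-deterministic choice then turns each of these finite
sets into a single point.

Set-valued approximations have been used before.  Heckmann
characterized FS-domains by maps with finite image into the Smyth or
the Hoare powerdomain \cite{Heckmann}.  Goubault-Larrecq introduced
quasi-deflations, which are monotonic for the Smyth preorder, and
built them on spaces of valuations by rounding to a grid \cite{GL12}.
Each of these constructions respects one half of the Egli-Milner
preorder.  We need both halves at once, with all the selected points
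close to the argument and below it.  The use of a semilattice
operation to pass from sets to points, and the use of graphs of large
girth in Section~\ref{sec:classif}, are familiar from constraint
satisfaction \cite{FV}.

\paragraph{\em Outline.}
Section~\ref{sec:prelim} fixes notation and states the known results
that we use.  Section~\ref{sec:approx} builds the set-valued
approximations, first on FS-domains and then on spaces of valuations.
Section~\ref{sec:closure} derives the closure theorems, and
Section~\ref{sec:classif} the classification.
Section~\ref{sec:conclusion} lists two open questions.

\section{Preliminaries}
\label{sec:prelim}

Our references for domain theory are \cite{AJ,GHKLMS}.  The numbering
of results from \cite{GL17} is that of the revised version.

\paragraph{\em Domain Theory.}
All dcpos are non-empty and carry their Scott topology.  We write
$[X\to Y]$ for the dcpo of continuous maps, $\ll$ for the way-below
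relation, and $\uu E$ for the set of points that are way-above some
point of $E$.  A \emph{domain} is a continuous dcpo.  In a domain,
$\ll$ interpolates, and every open set $U$ is the directed union of
the open sets $\uu E$, where $E$ ranges over the finite subsets of
$U$.  A domain is \emph{coherent} if binary intersections of compact
saturated sets are compact.

A dcpo $Y$ is a \emph{retract} of $X$ if there are continuous maps
$s\colon Y\to X$ and $r\colon X\to Y$ with $r\circ s=\id_Y$.  Retracts
of domains are domains.  A dcpo $X$ is the \emph{bilimit} of a
directed system of embedding-projection pairs between dcpos $X_j$ if
there are compatible embedding-projection pairs $(e_j,p_j)$ from $X_j$
to $X$ with $\sup_j e_j\circ p_j=\id_X$.  We write $\Bool$ for the
flat domain $\{\bot,\mathsf{tt},\mathsf{ff}\}$.  Its countable power
$\Bool^\omega$ is the bilimit of the finite powers $\Bool^k$.

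\begin{lemma}
  \label{lemma:reg}
  Let $g$ be a monotonic map from a domain $X$ to a finite poset $P$.
  Then $\check g(x)=\max\{g(y)\mid y\ll x\}$ defines a continuous map
  $\check g\colon X\to P$.
\end{lemma}
\begin{proof}
  The maximum exists because the set is finite and directed.  For each
  $p\in P$, the set $\check g^{-1}(\upc p)=\uu\, g^{-1}(\upc p)$ is
  open.
\end{proof}

\paragraph{\em FS-Domains and RB-Domains.}
A set $M\subseteq X$ \emph{separates} a map $f\colon X\to X$ from a
map $g\colon X\to X$ if for every $x$ there is an $m\in M$ with
$f(x)\le m\le g(x)$.  A dcpo is an \emph{FS-domain} if its identity is
a directed supremum of continuous maps, each of which is separated
from the identity by a finite set.  It is an \emph{RB-domain} if its
identity is a directed supremum of continuous maps with finite image.
Every RB-domain is an FS-domain, and retracts of RB-domains are
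RB-domains.  A pointed dcpo is \emph{bifinite} if it is a bilimit of
finite pointed posets.  A pointed domain is an \emph{L-domain} if each
of its subsets $\dc x$ is a complete lattice.

\begin{fact}
  \label{fact:FS}
  \begin{enumerate}
  \item FS-domains are domains, and they are closed under finite
    products and function spaces \cite[Section~II-2]{GHKLMS}.
  \item The pointed RB-domains are exactly the retracts of bifinite
    domains.  They form a Cartesian-closed category, which is closed
    under bilimits \cite{Jung89}.
  \item In a Cartesian-closed full subcategory of the category of
    pointed domains, products and exponentials are the usual ones
    \cite{Jung89}, and either all objects are FS-domains or all
    objects are L-domains \cite{Jung90}.
  \end{enumerate}
\end{fact}

\paragraph{\em Powerdomains.}
For non-empty subsets $A$, $B$ of a poset, the \emph{Egli-Milner
  preorder} is given by $A\sqsubseteq B$ iff $A\subseteq\dc B$ and
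$B\subseteq\upc A$.  In that case, an upward-closed set that contains
$A$ contains $B$, and one that meets $A$ meets $B$.  A map $G$ from
points to non-empty sets is \emph{EM-monotonic} if $x\le y$ implies
$G(x)\sqsubseteq G(y)$.  We write $G[A]$ for $\bigcup_{x\in A}G(x)$.
If $G$ is EM-monotonic, then $A\sqsubseteq B$ implies
$G[A]\sqsubseteq G[B]$.

The Hoare powerdomain $\Hoare(Y)$ consists of the non-empty closed
subsets of $Y$, ordered by $\subseteq$.  The Smyth powerdomain
$\Smyth(Y)$ consists of the non-empty compact saturated subsets,
ordered by $\supseteq$.  The Plotkin powerdomain $\Plotkin(Y)$
consists of the \emph{lenses}, the non-empty intersections of a
compact saturated set with a closed set, in the topological
Egli-Milner ordering.  For $U$ open, $\Box U$ denotes the collection
of sets included in $U$, and $\Diamond U$ the collection of sets that
meet $U$.

\begin{fact}[\cite{AJ}, Section~6.2; \cite{GL17}, Section~3.4]
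  \label{fact:power}
  Let $Y$ be a compact coherent domain.  Then $\Hoare(Y)$, $\Smyth(Y)$
  and $\Plotkin(Y)$ are domains.  Their Scott topologies are generated
  by the sets $\Diamond U$, by the sets $\Box U$, and by both kinds of
  sets, respectively.  The ordering of $\Plotkin(Y)$ coincides with
  $\sqsubseteq$.
\end{fact}

\paragraph{\em Valuations, Previsions, Forks.}
A \emph{continuous valuation} on a dcpo $X$ is a strict, modular,
Scott-continuous map from the open subsets of $X$ to $[0,+\infty]$.
Valuations are ordered pointwise.  We write $\Val(X)$ for the dcpo of
all of them, and $\Val^{\le1}(X)$ and $\Val^1(X)$ for those with
$\nu(X)\le1$ and $\nu(X)=1$.  As in \cite{GL17}, the symbol $\bullet$
stands for any of these three superscripts, the first of which is
blank.

\begin{fact}[\cite{Jones,Kirch,Tix}]
  \label{fact:val}
  If $X$ is a domain, then so are $\Val(X)$ and $\Val^{\le1}(X)$.
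  Their Scott topologies are generated by the sets
  $[U>r]=\{\nu\mid\nu(U)>r\}$, where $U$ is open and $r\in\Rp$.
\end{fact}

Let $\Lform X=[X\to[0,+\infty]]$, and let $\one$ be the constant
map~$1$.  A \emph{prevision} on $X$ is a continuous, positively
homogeneous map $F\colon\Lform X\to[0,+\infty]$.  It is subnormalized
if $F(\one+h)\le1+F(h)$ for all $h$, and normalized if equality always
holds.  The sub-additive previsions form the angelic model
$\Pred_\AP(X)$, and the super-additive ones form the demonic model
$\Pred_\DP(X)$.  The erratic model $\Pred_\ADP(X)$ consists of the
\emph{forks}: the pairs $F=(F^-,F^+)$ in
$\Pred_\DP(X)\times\Pred_\AP(X)$ such that
\begin{equation}
  \label{eq:walley}
  F^-(h+h')\le F^-(h)+F^+(h')\le F^+(h+h')
\end{equation}
for all $h,h'$.  In particular $F^-\le F^+$.  The superscripts $\le1$
and $1$ select the subnormalized and the normalized elements.  The
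ordering and directed suprema are pointwise.

\begin{fact}[\cite{GL17}, Propositions~3.36--3.38 and
  Corollaries~4.12, 4.16, 4.18]
  \label{fact:iso}
  Let $X$ be a coherent domain, pointed if $\bullet$ is $1$.  Then
  $\Pred^\bullet_\AP(X)$, $\Pred^\bullet_\DP(X)$ and
  $\Pred^\bullet_\ADP(X)$ are retracts of $\Hoare(\Val^\bullet(X))$,
  $\Smyth(\Val^\bullet(X))$ and $\Plotkin(\Val^\bullet(X))$,
  respectively.  Each is isomorphic to the corresponding
  \emph{powercone}, namely the subposet of convex elements of that
  powerdomain.
\end{fact}

\section{Approximating Points by Finite Sets}
\label{sec:approx}

\subsection{Erratic Deflations}

\begin{definition}
  An \emph{erratic deflation} on a dcpo $X$ is an EM-monotonic map $G$
  from $X$ to the non-empty subsets of a fixed finite set
  $M\subseteq X$, such that $G(x)\subseteq\dc x$ for every $x$.

  A \emph{test} is a pair $(x,U)$, where $U$ is an open neighborhood
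  of $x$.  The map $G$ \emph{passes} this test if $G(x)\subseteq U$.
  An \emph{ERB-domain} is a domain on which every finite, possibly
  empty, set of tests is passed by some erratic deflation.
\end{definition}

No continuity is required of $G$.  Since we handle finitely many tests
at once, it is enough to consider tests whose open set belongs to a
given subbase.

\begin{lemma}
  \label{lemma:basic}
  Let $X$ be an ERB-domain.
  \begin{enumerate}
  \item Given finitely many compact sets $K_i$ and open sets
    $U_i\supseteq K_i$, there is an erratic deflation $G$ with
    $G[K_i]\subseteq U_i$ for every $i$.
  \item $X$ is compact and coherent.
  \item Every retract of $X$ is an ERB-domain.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1.  By compactness, $K_i\subseteq\uu E_i$ for some finite set
  $E_i\subseteq U_i$.  Let $G$ pass the tests $(e,U_i)$ with
  $e\in E_i$.  If $e\le x$, then $G(e)\sqsubseteq G(x)$, so
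  $G(x)\subseteq U_i$.

  2.  The existence of one erratic deflation shows that $X=\upc M$
  with $M$ finite, so $X$ is compact.  Domains are sober and locally
  compact.  By \cite[Theorem~7.2.19]{AJ}, coherence therefore follows
  if every open set $V$ that is way-below two open sets $U_1$, $U_2$
  is way-below $U_1\cap U_2$.  Choose compact sets $K_i$ with
  $V\subseteq K_i\subseteq U_i$, and take $G$ as in item~1.  Then
  $G[V]$ is finite and $V\subseteq\upc G[V]\subseteq U_1\cap U_2$, as
  required.

  3.  Let $r\circ s=\id_Y$.  If $G$ is an erratic deflation on $X$,
  then the map that sends $y$ to the image of $G(s(y))$ under $r$ is
  one on $Y$.  It passes $(y,U)$ when $G$ passes $(s(y),r^{-1}(U))$.
\end{proof}

\subsection{The Case of FS-Domains}

Let $X$ be an FS-domain.  By Fact~\ref{fact:FS}, $[X\to X]$ is a
domain, so we can interpolate in it.

\begin{lemma}
  \label{lemma:sep}
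  If $f\ll g$ in $[X\to X]$, then some finite set separates $f$ from
  $g$.
\end{lemma}
\begin{proof}
  Write $\id_X$ as a directed supremum of continuous maps $d_j$, each
  separated from $\id_X$ by a finite set $M_j$.  Then
  $g=\sup_j g\circ d_j$, so $f\le g\circ d_j$ for some $j$.  The image
  of $M_j$ under $g$ separates $f$ from $g$.
\end{proof}

Suppose that $x$ increases, and that we try to keep an approximation
$m$ of $x$ in a finite set.  From time to time $m$ falls too far
behind and must be replaced by a larger point, which uses up some of
the room left below $x$.  The point of the next proof is that the
number of replacements can be bounded \emph{before} that room is
divided up.  The same holds when $x$ decreases.  The set $C_\uparrow(x)$
used in it is the profile of $x$ in the sense of \cite{XSZ}.

\begin{proposition}
  \label{prop:FS}
  Let $X$ be an FS-domain, and let $f\ll\id_X$ in $[X\to X]$.  There
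  is an erratic deflation $G$ on $X$ such that $f(x)\le m$ for all
  $x\in X$ and $m\in G(x)$.  In particular, every FS-domain is an
  ERB-domain.
\end{proposition}
\begin{proof}
  Interpolate $f\ll w\ll v\ll\id_X$.  By Lemma~\ref{lemma:sep}, there
  is a finite set $C$ that separates $w$ from $v$.  Let $n=|C|$.  Now
  interpolate again:
  \[
    f\ll w_n\ll\cdots\ll w_1\ll w_0=w,\qquad
    v=v_0\ll v_1\ll\cdots\ll v_n\ll\id_X .
  \]
  By Lemma~\ref{lemma:sep}, there is one finite set $M$ that separates
  $w_k$ from $w_{k-1}$, and $v_{k-1}$ from $v_k$, for all $k$ with
  $1\le k\le n$.  For $x\in X$, let
  \[
    C_\uparrow(x)=\{c\in C\mid w(x)\le c\},\qquad
    C_\downarrow(x)=\{c\in C\mid c\le v(x)\}.
  \]
  These two sets have a common element, by the choice of $C$.  Hence
  their cardinalities $i(x)=|C_\uparrow(x)|$ and
  $j(x)=|C_\downarrow(x)|$ lie between $1$ and $n$.  Define
  \begin{align*}
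    A(x)&=\{m\in M\mid w_{i(x)}(x)\le m,
          \text{ and } m\le c\text{ for all }c\in C_\uparrow(x)\},\\
    B(x)&=\{m\in M\mid m\le v_{j(x)}(x),
          \text{ and } c\le m\text{ for all }c\in C_\downarrow(x)\}.
  \end{align*}
  Choose $a_x,b_x\in M$ such that
  \[
    w_{i(x)}(x)\le a_x\le w_{i(x)-1}(x),\qquad
    v_{j(x)-1}(x)\le b_x\le v_{j(x)}(x).
  \]
  Since $a_x\le w(x)$ and $v(x)\le b_x$, we have $a_x\in A(x)$ and
  $b_x\in B(x)$.  Comparing with a point of
  $C_\uparrow(x)\cap C_\downarrow(x)$, we obtain
  \begin{equation}
    \label{eq:AB}
    f(x)\le a\le b\le x\qquad\text{for all }a\in A(x),\ b\in B(x).
  \end{equation}

  Now let $x\le y$, so that $C_\uparrow(y)\subseteq C_\uparrow(x)$ and
  $C_\downarrow(x)\subseteq C_\downarrow(y)$.

  We claim that $A(y)\subseteq\upc A(x)$.  Let $m\in A(y)$.  If
  $i(x)=i(y)$, then $C_\uparrow(x)=C_\uparrow(y)$ and
  $w_{i(x)}(x)\le w_{i(y)}(y)\le m$, so $m\in A(x)$.  Otherwise
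  $i(x)-1\ge i(y)$, and
  $a_x\le w_{i(x)-1}(x)\le w_{i(y)}(y)\le m$.

  We claim that $B(x)\subseteq\dc B(y)$.  Let $m\in B(x)$.  If
  $j(x)=j(y)$, then $C_\downarrow(x)=C_\downarrow(y)$ and
  $m\le v_{j(x)}(x)\le v_{j(y)}(y)$, so $m\in B(y)$.  Otherwise
  $j(x)\le j(y)-1$, and
  $m\le v_{j(x)}(x)\le v_{j(y)-1}(y)\le b_y$.

  Let $G(x)=A(x)\cup B(x)$.  By (\ref{eq:AB}), $\upc G(x)=\upc A(x)$
  and $\dc G(x)=\dc B(x)$.  The two claims therefore say that $G$ is
  EM-monotonic, and (\ref{eq:AB}) gives the required bounds.

  Finally, $\id_X$ is the pointwise directed supremum of the maps
  $f\ll\id_X$.  Given finitely many tests $(x_l,U_l)$, we may thus
  choose $f$ with $f(x_l)\in U_l$ for every $l$.  Then $G$ passes all
  of them.
\end{proof}

\subsection{The Case of Spaces of Valuations}

We first work on a finite poset $P$ with $n\ge1$ elements.  The
letters $U$ and $W$ denote upward-closed subsets of $P$.  We identify
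the valuations of finite total mass with the vectors $\nu\in\Rp^P$, so
that $\nu(U)=\sum_{p\in U}\nu_p$.  The ordering remains that of
valuations: $\nu\le\nu'$ means that $\nu(U)\le\nu'(U)$ for every $U$.
Below any $\nu$ there are only finitely many vectors of $\nat^P$.

The roundings of $\nu$ will be the integer vectors below $\nu$ whose
error stays within a budget.  Let
\begin{gather*}
  \epsilon(U)=|U|\,(2n-|U|),\\
  R(\nu)=\{g\in\nat^P\mid
  \nu(U)-\epsilon(U)\le g(U)\le\nu(U)\text{ for every }U\}.
\end{gather*}
Note that $\epsilon(U)\le n^2$.

\begin{lemma}
  \label{lemma:up}
  If $g\in\nat^P$ and $g\le\nu$, then $g\le g'$ for some
  $g'\in R(\nu)$.
\end{lemma}
\begin{proof}
  Let $g'$ be maximal among the vectors of $\nat^P$ between $g$ and
  $\nu$.  By the splitting lemma \cite{Jones}, there are numbers
  $t_{pq}\ge0$, equal to $0$ unless $p\le q$, such that
  $\sum_q t_{pq}=g'_p$ and $s_q=\nu_q-\sum_p t_{pq}\ge0$.

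  If $t_{pq}\ge1$ for some $p<q$, then $g'-\delta_p+\delta_q$ is a
  vector of $\nat^P$ strictly above $g'$.  It is still below $\nu$, as
  one sees by moving one unit from $t_{pq}$ to $t_{qq}$.  If
  $s_q\ge1$, then $g'+\delta_q$ is below $\nu$.  Both cases contradict
  maximality.  Hence
  \[
    \nu(U)-g'(U)=\sum_{q\in U}s_q+\sum_{p\notin U,\ q\in U}t_{pq}
    \le|U|+|U|\,(n-|U|)\le\epsilon(U).\qedhere
  \]
\end{proof}

The other direction is where the strict concavity of $\epsilon$ is
needed.  The proof is an uncrossing argument, of the kind used in
submodular optimization \cite{Frank}.

\begin{lemma}
  \label{lemma:down}
  If $g\in\nat^P$ and $\nu(U)-\epsilon(U)\le g(U)$ for every $U$, then
  $g'\le g$ for some $g'\in R(\nu)$.
\end{lemma}
\begin{proof}
  Among the vectors of $\nat^P$ below $g$ that satisfy the same lower
  bounds, let $g'$ be minimal.  Let $e(U)=\nu(U)-g'(U)$, so that
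  $e(U)\le\epsilon(U)$.  Call $U$ \emph{tight} if
  $e(U)>\epsilon(U)-1$.

  The tight sets form a chain.  Indeed, if $U$ and $W$ are
  incomparable, then
  \[
    \epsilon(U)+\epsilon(W)-\epsilon(U\cup W)-\epsilon(U\cap W)
    =2\,|U\diff W|\,|W\diff U|\ge2 .
  \]
  If both were tight, we would obtain
  $e(U\cup W)+e(U\cap W)=e(U)+e(W)>\epsilon(U\cup W)+\epsilon(U\cap W)$,
  which is impossible.

  We show that $g'_p\le\nu_p$ for every $p$, which implies
  $g'\in R(\nu)$.  Assume that $g'_p>\nu_p$.  In particular
  $g'_p\ge1$.  If no tight set contains $p$, then $g'-\delta_p$
  satisfies the lower bounds, contradicting minimality.  So there is a
  smallest tight set $U$ that contains $p$.

  Suppose that $U$ contains some $q<p$.  The vector
  $g'-\delta_p+\delta_q$ is strictly below $g'$.  Its value differs
  from that of $g'$ only on the sets that contain $p$ and not $q$,
  where it is smaller by $1$.  None of these sets is tight, so we
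  contradict minimality again.

  Therefore $p$ is minimal in $U$, and $U\diff\{p\}$ is upward-closed.
  Since $\epsilon(U)-\epsilon(U\diff\{p\})=2n-2|U|+1\ge1$, we obtain
  \[
    e(U\diff\{p\})=e(U)+g'_p-\nu_p>\epsilon(U)-1
    \ge\epsilon(U\diff\{p\}).
  \]
  This contradicts the lower bound on $U\diff\{p\}$.
\end{proof}

\begin{lemma}
  \label{lemma:round}
  The sets $R(\nu)$ are non-empty, and $R$ is EM-monotonic.
\end{lemma}
\begin{proof}
  For the first claim, apply Lemma~\ref{lemma:up} to $g=0$.  Let
  $\nu\le\nu'$.  Every $g\in R(\nu)$ is below $\nu'$, hence below an
  element of $R(\nu')$ by Lemma~\ref{lemma:up}.  Every $g\in R(\nu')$
  satisfies the lower bounds for $\nu$, hence is above an element of
  $R(\nu)$ by Lemma~\ref{lemma:down}.
\end{proof}

For unbounded valuations, we must also cut large masses down in a
monotonic way.  We do this by averaging over geometrically spaced
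thresholds.  The device is adapted from the logarithmic weights that
\cite{XSZ} use to remove small masses.

\begin{lemma}
  \label{lemma:trunc}
  Let $a>0$ and $0<\theta<1$.  There is a monotonic map
  $Q\colon\Val(P)\to\Rp^P$ with bounded image such that, for all $\mu$
  and $U$,
  \[
    \theta\min(\mu(U),a)\le Q(\mu)(U)\le\mu(U).
  \]
\end{lemma}
\begin{proof}
  For $t>0$ and $\mu\in\Val(P)$, let $L=\{p\mid\mu(\upc p)>t\}$.  The
  set $P\diff L$ is upward-closed and has finite mass, so on it $\mu$
  is given by point masses $\mu_p\le t$.  Let $Q_t(\mu)$ have mass
  $\mu_p$ at each $p\notin L$, and mass $t$ at each $p\in L$.  Thus
  \[
    Q_t(\mu)(U)=\mu(U\diff L)+t\,|U\cap L| .
  \]
  If $\mu\le\mu'$, then the set $L'$ associated with $\mu'$ contains
  $L$, and
  \[
    \mu(U\diff L)\le\mu(U\diff L')+t\,|U\cap(L'\diff L)|
    \le\mu'(U\diff L')+t\,|U\cap(L'\diff L)| .
  \]
  Hence $Q_t$ is monotonic.  We always have
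  $\min(\mu(U),t)\le Q_t(\mu)(U)\le\mu(U)+nt$.  When $\mu(U)\le t$,
  the set $U$ misses $L$, so $Q_t(\mu)(U)=\mu(U)$.

  Choose $m\in\nat$ with $m/(m+2n)\ge\theta$, and let
  \[
    Q=\frac1{m+2n}\sum_{k=0}^{m-1}Q_{2^ka}.
  \]
  This map is monotonic, has bounded image, and satisfies the lower
  bound.  The thresholds $2^ka$ that are smaller than $\mu(U)$ add up
  to at most $2\mu(U)$.  Therefore
  $\sum_kQ_{2^ka}(\mu)(U)\le(m+2n)\mu(U)$, which is the upper bound.
\end{proof}

We can now leave the finite setting.

\begin{proposition}
  \label{prop:val}
  Let $X$ be an ERB-domain, pointed if $\bullet$ is $1$.  Then
  $\Val^\bullet(X)$ is an ERB-domain.
\end{proposition}
\begin{proof}
  If $X$ is pointed, then $\Val^1(X)$ is a retract of
  $\Val^{\le1}(X)$, through $\nu\mapsto\nu+(1-\nu(X))\delta_\bot$.
  This map is continuous, because it only changes the value on the
  open set $X$, which it sets to $1$.  By Lemma~\ref{lemma:basic}, we
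  may therefore assume that $\bullet$ is blank or $\le1$.  By
  Fact~\ref{fact:val}, $\Val^\bullet(X)$ is a domain, and it suffices
  to consider finitely many tests of the form $(\nu_i,[U_i>r_i])$.

  \emph{Step 1: reduction to a finite poset.}  Choose finite sets
  $E_i\subseteq U_i$ with $\nu_i(\uu E_i)>r_i$.  Let $G$ be an erratic
  deflation on $X$, with values in the subsets of a finite set $M$,
  that passes the tests $(e,U_i)$ for all $i$ and $e\in E_i$.  We may
  replace $G(x)$ by $M\cap\upc G(x)\cap\dc G(x)$ without losing these
  properties.  Then $G$ is a monotonic map into the finite poset $P$
  of non-empty order-convex subsets of $M$, ordered by $\sqsubseteq$.
  Let $n=|P|$.

  Let $\check G\colon X\to P$ be the continuous map of
  Lemma~\ref{lemma:reg}.  Then $\check G(x)\subseteq\dc x$ for every
  $x$, and $\check G(x)\subseteq U_i$ for every $x\in\uu E_i$.  For a
  valuation $\nu$ on $X$, let $\bar\nu$ be its image valuation on $P$,
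  given by $\bar\nu(W)=\nu(\check G^{-1}(W))$.  The set
  $W_i=\{p\in P\mid p\subseteq U_i\}$ is upward-closed, and
  $\bar\nu_i(W_i)\ge\nu_i(\uu E_i)>r_i$.

  \emph{Step 2: the construction.}  If $\bullet$ is $\le1$, let $Q$ be
  the identity map on $\Val^{\le1}(P)$.  Otherwise, take $Q$ from
  Lemma~\ref{lemma:trunc}, with $a$ so large and $\theta$ so close to
  $1$ that $Q(\bar\nu_i)(W_i)>r_i$ for every $i$.  In both cases,
  choose an integer $N\ge1$ such that
  $Q(\bar\nu_i)(W_i)-n^2/N>r_i$ for every $i$.

  Every $g\in\nat^P$ can be written as $\sum_{l=1}^k\delta_{p_l}$,
  uniquely up to the order of the terms.  Define
  \[
    J(g)=\Bigl\{\frac1N\sum_{l=1}^k\delta_{m_l}\Bigm|
    m_1\in p_1,\ldots,m_k\in p_k\Bigr\},\qquad
    H(\nu)=J\bigl[R(N\,Q(\bar\nu))\bigr].
  \]
  The sets $H(\nu)$ are non-empty.  Since $Q$ has bounded image, they
  are all included in one finite set of valuations on $X$.

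  \emph{Step 3: monotonicity.}  Let $g=\sum_{l=1}^k\delta_{p_l}$ be
  below $g'=\sum_{l=1}^{k'}\delta_{p'_l}$.  For any set $I$ of indices
  of $g$, the set $W=\upc\{p_l\mid l\in I\}$ satisfies
  $g'(W)\ge g(W)\ge|I|$.  By Hall's marriage theorem, $k\le k'$ and we
  can reorder the $p'_l$ so that $p_l\sqsubseteq p'_l$ for all
  $l\le k$.  Each choice of points $m_l\in p_l$ then lies below some
  choice of points $m'_l\in p'_l$, $l\le k$, and each choice of the
  $m'_l$ lies above some choice of the $m_l$.  So $J$ is EM-monotonic.
  The maps $\nu\mapsto\bar\nu$ and $Q$ are monotonic, so $H$ is
  EM-monotonic by Lemma~\ref{lemma:round}.

  \emph{Step 4: the bounds.}  Let $\xi\in J(g)$ with
  $g\in R(N\,Q(\bar\nu))$.  For $U$ open in $X$, the set
  $W=\{p\in P\mid p\cap U\ne\emptyset\}$ is upward-closed.  Moreover
  $\check G^{-1}(W)\subseteq U$, because $\check G(x)\subseteq\dc x$.
  Hence
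  \[
    \xi(U)\le g(W)/N\le Q(\bar\nu)(W)\le\bar\nu(W)\le\nu(U).
  \]
  So $\xi\le\nu$, and in particular $\xi\in\Val^\bullet(X)$.  This
  shows that $H$ is an erratic deflation.  When $\nu=\nu_i$, we also
  have
  \[
    \xi(U_i)\ge g(W_i)/N\ge Q(\bar\nu_i)(W_i)-n^2/N>r_i .
  \]
  So $H$ passes all the tests.
\end{proof}

\section{The Closure Theorems}
\label{sec:closure}

\subsection{Non-Deterministic Choice}

A single-valued map $g$ is said to pass a test $(x,U)$ if $g(x)\in U$.
The following criterion lets us ignore both continuity and
directedness.  Its proof uses a known squaring trick, see
\cite[Lemma~4.4]{CKL} or \cite[Section~2]{XSZ}.

\begin{lemma}
  \label{lemma:RB}
  Let $X$ be a domain.  Assume that every finite set of tests is
  passed by some monotonic map $g\le\id_X$ with finite image.  Then
  $X$ is an RB-domain.
\end{lemma}
\begin{proof}
  Let $\mathcal D$ be the set of continuous maps $d\colon X\to X$ with
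  finite image such that $d(x)\ll x$ for every $x$.  Given finitely
  many tests $(x_i,U_i)$, pick $y_i\in U_i$ with $y_i\ll x_i$, and let
  $g$ pass the tests $(y_i,U_i)$.  By Lemma~\ref{lemma:reg}, applied
  with the image of $g$ as $P$, the map $\check g$ is in $\mathcal D$.
  It passes the tests $(x_i,U_i)$, since $\check g(x_i)\ge g(y_i)$.

  Consequently, for finitely many pairs $a_i\ll b_i$, there is a
  $d\in\mathcal D$ with $a_i\le d^2(b_i)$ for every $i$.  Indeed,
  interpolate $a_i\ll c_i\ll b_i$, and use the tests $(b_i,\uu c_i)$
  and $(c_i,\uu a_i)$.

  Given $d_1,d_2\in\mathcal D$, apply this to the pairs $d_j(m)\ll m$,
  where $j\in\{1,2\}$ and $m$ is in the image of $d_j$.  We obtain a
  $d\in\mathcal D$ with $d_j^2(x)\le d^2(d_j(x))\le d^2(x)$ for all
  $x$.  So the family $(d^2)_{d\in\mathcal D}$ is directed.  Its
  supremum is $\id_X$, by the previous paragraph.
\end{proof}

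\begin{theorem}[Semilattices]
  \label{thm:semilattice}
  Let $X$ be an FS-domain, or more generally an ERB-domain.  If $X$
  has a monotonic binary operation $\uplus$ that is associative,
  commutative and idempotent, then $X$ is an RB-domain.
\end{theorem}
\begin{proof}
  For a finite non-empty set $A\subseteq X$, let $\biguplus A$ be the
  combination of its elements by $\uplus$.  Suppose that
  $A\sqsubseteq B$.  The finite set of pairs $(a,b)\in A\times B$ with
  $a\le b$ projects onto both $A$ and $B$.  Combining the first and
  the second components of these pairs yields
  $\biguplus A\le\biguplus B$.

  Given finitely many tests $(x_i,U_i)$, pick $a_i\in U_i$ with
  $a_i\ll x_i$.  Using Proposition~\ref{prop:FS} in the FS case, let
  $G$ be an erratic deflation that passes the tests $(x_i,\uu a_i)$.
  The map $g(x)=\biguplus G(x)$ is monotonic and has finite image.
  Since $G(x)\sqsubseteq\{x\}$ and $\{a_i\}\sqsubseteq G(x_i)$, we
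  have $g(x)\le x$ and $a_i\le g(x_i)$.  Now apply
  Lemma~\ref{lemma:RB}.
\end{proof}

The operation $\uplus$ need not be the infimum or the supremum for the
ordering of $X$, and it need not be continuous.

\begin{theorem}[Powerdomains]
  \label{thm:plotkin}
  Let $Y$ be an FS-domain, or more generally an ERB-domain.  Then
  $\Plotkin(Y)$, $\Hoare(Y)$ and $\Smyth(Y)$ are RB-domains.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:FS} and Lemma~\ref{lemma:basic}, $Y$ is
  compact and coherent, so Fact~\ref{fact:power} applies.  For an
  erratic deflation $G$ on $Y$ and a lens $L$, let
  $g(L)=\upc G[L]\cap\dc G[L]$.  Since $G[L]$ is finite and non-empty,
  $g(L)$ is a lens, equivalent to $G[L]$ for $\sqsubseteq$.  The map
  $g$ has finite image.  It is monotonic because $G$ is EM-monotonic,
  and it is below the identity because $G[L]\sqsubseteq L$.

  Consider finitely many subbasic tests on $\Plotkin(Y)$.  The map $g$
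  passes a test $(L,\Box U)$ if $G[L]\subseteq U$.  It passes a test
  $(L,\Diamond U)$ if $G(x)\subseteq U$ for one chosen point
  $x\in L\cap U$.  Lenses and singletons are compact, so
  Lemma~\ref{lemma:basic} provides one $G$ that meets all these
  conditions.  By Lemma~\ref{lemma:RB}, $\Plotkin(Y)$ is an RB-domain.

  The same argument applies to $\Hoare(Y)$ with the maps
  $L\mapsto\dc G[L]$ and the tests $(L,\Diamond U)$, and to
  $\Smyth(Y)$ with the maps $L\mapsto\upc G[L]$ and the tests
  $(L,\Box U)$.
\end{proof}

\subsection{Mixed Choice}

\begin{theorem}[Mixed Choice]
  \label{thm:mixed}
  Let $X$ be an FS-domain, or more generally an ERB-domain, and assume
  that $X$ is pointed if $\bullet$ is $1$.  The following are pointed
  RB-domains:
  \begin{enumerate}
  \item the Plotkin powerdomain $\Plotkin(\Val^\bullet(X))$;
  \item the space of forks $\Pred^\bullet_\ADP(X)$, and the spaces of
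    previsions $\Pred^\bullet_\AP(X)$ and $\Pred^\bullet_\DP(X)$;
  \item the three corresponding powercones.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Propositions~\ref{prop:FS} and~\ref{prop:val}, $\Val^\bullet(X)$
  is an ERB-domain.  It has a least element, which is $\delta_\bot$ if
  $\bullet$ is $1$ and $0$ otherwise.  By Theorem~\ref{thm:plotkin},
  its three powerdomains are pointed RB-domains.  The domain $X$ is
  coherent by Lemma~\ref{lemma:basic}, so Fact~\ref{fact:iso} exhibits
  the remaining spaces as retracts of these powerdomains.
\end{proof}

\begin{corollary}
  \label{corl:between}
  The Cartesian-closed category of pointed RB-domains is closed under
  all the models of mixed choice of Theorem~\ref{thm:mixed}.  So is
  every class of pointed FS-domains that contains the pointed
  RB-domains.
\end{corollary}

It also follows that, whenever $X$ is a pointed FS-domain and
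$\Val^\bullet(X)$ is not an RB-domain, non-deterministic choice cannot
be interpreted inside $\Val^\bullet(X)$ at all.  By
Proposition~\ref{prop:val} and Theorem~\ref{thm:semilattice}, that
space has no monotonic semilattice operation.

\section{Classifying the Categories Closed under Mixed Choice}
\label{sec:classif}

In this section all dcpos are pointed.  We fix $\bullet$ and write
$TX$ for $\Pred^\bullet_\ADP(X)$.  We use the monad structure of $T$
\cite{GL07}.  For a continuous map $k\colon X\to TY$, it is given by
\[
  \eta(x)^\pm(h)=h(x),\qquad
  k^\dagger(F)^\pm(h)=F^\pm\bigl(x\mapsto k(x)^\pm(h)\bigr).
\]
One checks (\ref{eq:walley}) for $k^\dagger(F)$ by applying it first
to each $k(x)$ and then to $F$.  The fork $k^\dagger(F)$ depends
continuously on $k$ and on $F$, and $k^\dagger\circ\eta=k$.  The
action on maps is $Tf(F)^\pm(h)=F^\pm(h\circ f)$.  This is a functor,
and $f\mapsto Tf$ is continuous, so $T$ preserves retracts and
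bilimits.

\subsection{A Generating Domain}

Our first aim is to show that $TP$ is a retract of $T(\Bool^\omega)$
for every finite pointed poset $P$, although $P$ is in general not a
retract of $\Bool^\omega$.  We obtain this by unfolding $P$.

\begin{lemma}
  \label{lemma:girth}
  Let $P$ be a finite poset.  There are a finite poset $N$ and a
  monotonic surjection $\rho\colon N\to P$ such that
  $p\mapsto\rho^{-1}(p)$ is EM-monotonic, and such that every
  non-empty pairwise bounded subset of $N$ has a supremum.
\end{lemma}
\begin{proof}
  Let $n=|P|$.  Take one generator $\gamma_{pq}$ for each pair $p<q$
  in $P$.  Free groups are residually finite, so the free group on
  these generators has a finite quotient $\Gamma$ in which no
  non-empty reduced word of length at most $6n+1$ equals the unit.

  Let $N=P\times\Gamma$, with an arrow from $(p,u)$ to
  $(q,u\gamma_{pq})$ whenever $p<q$.  Order $N$ by reachability along
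  arrows, and let $\rho$ be the first projection.  Directed paths have
  fewer than $n$ arrows.  Since $u\mapsto u\gamma_{pq}$ is a
  bijection, $p\mapsto\rho^{-1}(p)$ is EM-monotonic.

  At each vertex, there is at most one incoming and at most one
  outgoing arrow with a given label $\gamma_{pq}$.  A cycle in the
  underlying undirected graph therefore spells a reduced word that
  equals the unit of $\Gamma$.  So there is no cycle of length at most
  $6n+1$, and every ball of radius $3n$ induces a tree.

  Let $A\subseteq N$ be pairwise bounded, and let $a_0\in A$.  Every
  $a\in A$ is at distance at most $2n$ from $a_0$.  Hence the sets
  $\upc a$, $a\in A$, are subtrees of the ball of radius $3n$ around
  $a_0$.  They intersect pairwise.  By the Helly property of subtrees,
  their intersection $I$ is a non-empty subtree.

  Let $x$ be minimal in $I$, and let $y\in I$ be another point.  The
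  path from $x$ to $y$ in the tree stays in $I$.  Its first step
  follows an arrow forwards, because $x$ is minimal.  A forward step
  cannot be followed by a backward step: this would give two arrows
  from $\upc a_0$ into the same vertex, hence two distinct paths from
  $a_0$ to that vertex.  So the path is directed, and $x\le y$.  Thus
  $x$ is the supremum of $A$.
\end{proof}

\begin{lemma}
  \label{lemma:finite}
  For every finite pointed poset $P$, $TP$ is a retract of
  $T(\Bool^\omega)$.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lemma:girth} to $P\diff\{\bot\}$.  Add a least
  element to $N$, and extend $\rho$ to $N_\bot$ by $\rho(\bot)=\bot$.
  The map $p\mapsto\rho^{-1}(p)$ is still EM-monotonic.

  By an argument of Plotkin \cite{Plotkin78}, $N_\bot$ is a retract of
  $\Bool^N$.  Explicitly, write $x\mathrel\#y$ when $x$ and $y$ have
  no common upper bound.  For $x\in N_\bot$ and $y\in N$, let $e(x)_y$
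  be $\mathsf{tt}$ if $y\le x$, $\mathsf{ff}$ if $y\mathrel\#x$, and
  $\bot$ otherwise.  For $t\in\Bool^N$, let $r(t)$ be the supremum in
  $N_\bot$ of the pairwise bounded set
  \[
    \{y\in N\mid t_y=\mathsf{tt},\text{ and }
    t_z=\mathsf{ff}\text{ for all }z\in N\text{ with }z\mathrel\#y\}.
  \]
  Both maps are monotonic, and $r\circ e=\id$.  So $N_\bot$ is a
  retract of $\Bool^\omega$, and it remains to show that $TP$ is a
  retract of $T(N_\bot)$.

  Define $s\colon P\to T(N_\bot)$ by
  \[
    s(p)^-(h)=\min_{x\in\rho^{-1}(p)}h(x),\qquad
    s(p)^+(h)=\max_{x\in\rho^{-1}(p)}h(x).
  \]
  Each $s(p)$ is a normalized fork.  The map $s$ is monotonic, hence
  continuous, because $p\mapsto\rho^{-1}(p)$ is EM-monotonic.  For
  $h\in\Lform P$ we have $s(p)^\pm(h\circ\rho)=h(p)$.  Therefore
  $T\rho\circ s^\dagger=\id_{TP}$.
\end{proof}

\begin{proposition}
  \label{prop:generate}
  Let $\mathbf C$ be a class of pointed dcpos that contains
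  $T(\Bool^\omega)$ and is closed under retracts and bilimits.  Then
  $\mathbf C$ contains $TX$ for every pointed FS-domain $X$.
\end{proposition}
\begin{proof}
  By Theorem~\ref{thm:mixed} and Fact~\ref{fact:FS}, $TX$ is a retract
  of a bilimit $B$ of finite pointed posets $P_j$.  By
  Lemma~\ref{lemma:finite}, each $TP_j$ is in $\mathbf C$, hence so is
  their bilimit $TB$.  Now $TTX$ is a retract of $TB$, and $TX$ is a
  retract of $TTX$, since $\id_{TX}^\dagger\circ\eta=\id_{TX}$.
\end{proof}

\subsection{The Classification}

\begin{lemma}
  \label{lemma:notL}
  Let $P$ be the six-element poset $\bot<a,b<c,d<\top$.  Then $TP$ is
  not an L-domain.
\end{lemma}
\begin{proof}
  Otherwise $\eta(a)$ and $\eta(b)$ would have a supremum $F$ in
  $\dc\eta(\top)$, and $F$ would be below both $\eta(c)$ and
  $\eta(d)$.  Write $\chi_p$ for the characteristic function of
  $\upc p$.  Then $F^-(\chi_a)\ge1$, $F^-(\chi_b)\ge1$,
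  $F^+(\one)\le1$ and $F^+(\chi_c)=F^+(\chi_d)=0$.  Since
  $\chi_a+\chi_b\le\one+\chi_c+\chi_d$, we would obtain
  \[
    2\le F^-(\chi_a+\chi_b)\le F^+(\one+\chi_c+\chi_d)\le1 .\qedhere
  \]
\end{proof}

\begin{theorem}[Classification]
  \label{thm:classif}
  Let $\mathbf C$ be a Cartesian-closed full subcategory of the
  category of pointed domains.  Assume that $\mathbf C$ contains
  $\Bool$ and is closed under retracts and bilimits.  The following
  are equivalent:
  \begin{enumerate}
  \item $\mathbf C$ is closed under $\Pred^\bullet_\ADP$;
  \item $\mathbf C$ consists of FS-domains and contains
    $\Pred^\bullet_\ADP(\Bool^\omega)$;
  \item $\mathbf C$ consists of FS-domains and contains
    $\Pred^\bullet_\ADP(X)$ for every pointed FS-domain $X$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume~1.  The category $\mathbf C$ contains the finite powers of
  $\Bool$, hence their bilimit $\Bool^\omega$, hence
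  $T(\Bool^\omega)$.  By Lemmas~\ref{lemma:finite}
  and~\ref{lemma:notL}, it contains an object that is not an L-domain.
  By Fact~\ref{fact:FS}, it consists of FS-domains, which proves~2.
  Proposition~\ref{prop:generate} shows that 2 implies~3, and 3
  trivially implies~1.
\end{proof}

The generating domain already yields a Cartesian-closed category,
without any further closure operation.

\begin{corollary}
  Let $\mathbf K$ be the smallest class that contains
  $\Pred^\bullet_\ADP(\Bool^\omega)$ and is closed under retracts and
  bilimits.  Then $\mathbf K$ is a Cartesian-closed category of
  RB-domains, and it is closed under $\Pred^\bullet_\ADP$.
\end{corollary}
\begin{proof}
  Let $D=T(\Bool^\omega)$.  By Theorem~\ref{thm:mixed} and
  Fact~\ref{fact:FS}, $\mathbf K$ consists of pointed RB-domains.  By
  Proposition~\ref{prop:generate}, it is closed under $T$, and it
  contains every pointed FS-domain $Z$ such that $\eta\colon Z\to TZ$
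  has a continuous left inverse.

  This applies to $Z=D\times D$, with left inverse
  $F\mapsto(\pi_1^\dagger(F),\pi_2^\dagger(F))$.  It also applies to
  $Z=[X\to D]$ for each $X\in\mathbf K$, with left inverse
  $F\mapsto(x\mapsto\mathrm{ev}_x^\dagger(F))$, where
  $\mathrm{ev}_x(k)=k(x)$.

  The functor $[X\to{-}]$ preserves retracts and bilimits, so the
  class of all $Y$ with $[X\to Y]\in\mathbf K$ contains $\mathbf K$.
  The same reasoning, applied to each argument of $\times$ in turn,
  shows that $\mathbf K$ is closed under binary products.  The
  one-point domain is a retract of $D$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Probabilistic choice alone forces one to give up finite-valued
approximation and to move from RB-domains to FS-domains.  We have
shown that mixed choice does not.  Its powercone and prevision models
are RB-domains over every FS-domain, and the distinction between the
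two classes disappears on all domains that interpret non-deterministic
choice.

We leave two questions open.  First, is every ERB-domain an FS-domain?
The erratic deflations of Proposition~\ref{prop:FS} are built from
single-valued maps, and we do not know how to recover such maps from
set-valued ones.  Second, for which natural language is the erratic
model fully abstract?  Theorem~\ref{thm:mixed} supplies finite-valued
approximations of the identity at every type, but a full abstraction
proof in the style of \cite{GL15} would also require programs that
define them.

\begin{thebibliography}{}

\bibitem[Abbadini, 2026]{Abbadini}
Abbadini, M. (2026). Formal squares over the unit square separate
FS-domains from RB-domains. arXiv:2608.08681.

\bibitem[Abramsky and Jung, 1994]{AJ}
Abramsky, S. and Jung, A. (1994). Domain theory. In \emph{Handbook of
Logic in Computer Science}, volume~3, pages 1--168. Oxford University
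Press.

\bibitem[Chen et~al., 2026]{CKL}
Chen, Y., Kou, H., and Lyu, Z. (2026). Finite-valuation approximable
structures: a solution to the Jung--Tix problem of probabilistic
powerdomains. arXiv:2608.03073.

\bibitem[Feder and Vardi, 1998]{FV}
Feder, T. and Vardi, M.~Y. (1998). The computational structure of
monotone monadic SNP and constraint satisfaction. \emph{SIAM Journal
on Computing}, 28(1):57--104.

\bibitem[Frank, 1982]{Frank}
Frank, A. (1982). An algorithm for submodular functions on graphs.
\emph{Annals of Discrete Mathematics}, 16:97--120.

\bibitem[Gierz et~al., 2003]{GHKLMS}
Gierz, G., Hofmann, K.~H., Keimel, K., Lawson, J.~D., Mislove, M., and
Scott, D.~S. (2003). \emph{Continuous Lattices and Domains}. Cambridge
University Press.

\bibitem[Goubault-Larrecq, 2007]{GL07}
Goubault-Larrecq, J. (2007). Continuous previsions. In \emph{CSL
2007}, LNCS 4646. Springer.

\bibitem[Goubault-Larrecq, 2012]{GL12}
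Goubault-Larrecq, J. (2012). QRB-domains and the probabilistic
powerdomain. \emph{Logical Methods in Computer Science}, 8(1).

\bibitem[Goubault-Larrecq, 2015]{GL15}
Goubault-Larrecq, J. (2015). Full abstraction for non-deterministic
and probabilistic extensions of PCF I: the angelic cases.
\emph{Journal of Logical and Algebraic Methods in Programming},
84(1):155--184.

\bibitem[Goubault-Larrecq, 2017]{GL17}
Goubault-Larrecq, J. (2017). Isomorphism theorems between models of
mixed choice. \emph{Mathematical Structures in Computer Science},
27(6):1032--1067. Revised version, 2024: arXiv:2411.13500.

\bibitem[Goubault-Larrecq, 2019]{GL19}
Goubault-Larrecq, J. (2019). A probabilistic and non-deterministic
call-by-push-value language. In \emph{LICS 2019}. arXiv:1812.11573.

\bibitem[Heckmann, 2001]{Heckmann}
Heckmann, R. (2001). Characterising FS domains by means of power
domains. \emph{Theoretical Computer Science}, 264(2):195--203.

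\bibitem[Jones, 1990]{Jones}
Jones, C. (1990). \emph{Probabilistic Non-Determinism}. PhD thesis,
University of Edinburgh.

\bibitem[Jung, 1989]{Jung89}
Jung, A. (1989). \emph{Cartesian Closed Categories of Domains}. CWI
Tracts 66.

\bibitem[Jung, 1990]{Jung90}
Jung, A. (1990). The classification of continuous domains. In
\emph{LICS 1990}, pages 35--40.

\bibitem[Jung and Tix, 1998]{JT}
Jung, A. and Tix, R. (1998). The troublesome probabilistic
powerdomain. \emph{Electronic Notes in Theoretical Computer Science},
13:70--91.

\bibitem[Keimel and Plotkin, 2017]{KP}
Keimel, K. and Plotkin, G.~D. (2017). Mixed powerdomains for
probability and nondeterminism. \emph{Logical Methods in Computer
Science}, 13(1:2).

\bibitem[Kirch, 1993]{Kirch}
Kirch, O. (1993). \emph{Bereiche und Bewertungen}. Diplomarbeit,
Technische Hochschule Darmstadt.

\bibitem[Luan and Li, 2026]{LL}
Luan, W. and Li, Q. (2026). Function spaces, web spaces, and
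Lawson-compactness in domain theory. arXiv:2609.11671.

\bibitem[McIver and Morgan, 2001]{MM}
McIver, A. and Morgan, C. (2001). Demonic, angelic and unbounded
probabilistic choices in sequential programs. \emph{Acta Informatica},
37:329--354.

\bibitem[Mislove, 2000]{Mislove}
Mislove, M. (2000). Nondeterminism and probabilistic choice: obeying
the laws. In \emph{CONCUR 2000}, LNCS 1877. Springer.

\bibitem[Plotkin, 1976]{Plotkin76}
Plotkin, G.~D. (1976). A powerdomain construction. \emph{SIAM Journal
on Computing}, 5(3):452--487.

\bibitem[Plotkin, 1978]{Plotkin78}
Plotkin, G.~D. (1978). $\mathbb T^\omega$ as a universal domain.
\emph{Journal of Computer and System Sciences}, 17:209--236.

\bibitem[Tix, 1995]{Tix}
Tix, R. (1995). \emph{Stetige Bewertungen auf topologischen R\"aumen}.
Diplomarbeit, Technische Hochschule Darmstadt.

\bibitem[Tix et~al., 2009]{TKP}
Tix, R., Keimel, K., and Plotkin, G.~D. (2009). Semantic domains for
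combining probability and non-determinism. \emph{Electronic Notes in
Theoretical Computer Science}, 222:3--99.

\bibitem[Xi et~al., 2026]{XSZ}
Xi, X., Shen, C., and Zhao, D. (2026). Probabilistic powerdomains of
pointed FS-domains are FS-domains. arXiv:2610.25051.

\bibitem[Zou et~al., 2018]{ZLG}
Zou, Z., Li, Q., and Guo, L. (2018). A note on the problem when
FS-domains coincide with RB-domains.

\end{thebibliography}

\end{document}
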